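\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{cond}{Condition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\En}{\mathbb E_n}
\newcommand{\T}{{\top}}
\newcommand{\ES}{\mathrm{ES}}
\newcommand{\ind}{\mathbb I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\ora}{\hat\theta^{\rm ora}}

\begin{document}
\title{Convex Expected Shortfall Regression and Its Exact Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
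Mean regression and quantile regression each minimize a single convex loss. Expected shortfall (ES) regression has had no such loss: current methods either solve a non-convex problem or proceed in two steps. We show that a convex loss exists and determine its exact cost. For the linear joint quantile and ES model with $p$ regressors and ES bounded below, the sum of a squared error and a check loss in $p(p+3)/2$ parameters is convex and identifies both coefficient vectors. Our main theorem shows that no convex loss with differentiable risk can use fewer parameters, whatever the parametrization, continuous link, convex constraints or convex penalty. The case $p=1$ disproves the conjecture that a convex loss for ES needs three dimensions. For $p\ge2$ the theorem separates convex from non-convex elicitation, for which $2p$ parameters suffice. The new estimator is a least squares fit on a balanced tail subsample, and it has the limiting distribution of an oracle that knows the quantile. A penalized version satisfies a nearly sub-Gaussian deviation bound once $n\gtrsim p$. Neither result needs a conditional density. For positive responses, its forecasts score at least as well as the global minimizer of the corresponding non-convex problem, a problem that we show to be NP-hard.
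\end{abstract}

\section{Introduction}

The expected shortfall of an integrable random variable $Y$ at level $\alpha\in(0,1)$ is the average of its lower quantiles,
\[
\ES_\alpha(Y)=\frac1\alpha\int_0^\alpha Q_u(Y)\,{\rm d}u .
\]
It is the regulatory measure of market risk, and it summarizes the worst outcomes in studies of income and health. To describe how it depends on covariates $X\in\RR^p$, \citet{DB} and \citet{PZC} model it together with the quantile. The linear version of their model is
\begin{equation}\label{model}
Q_\alpha(Y|X)=X^\T\beta^*,\qquad \ES_\alpha(Y|X)=X^\T\theta^* .
\end{equation}

Quantile regression owes much of its success to the convexity of the check loss \citep{KB}. The search for a counterpart has shaped the literature on ES. \citet{G} showed that ES alone does not minimize any expected loss. \citet{FZ} found the losses whose minimizer is the pair of quantile and ES, but none of them is convex in that pair \citep{F}. The superquantile regression of \citet{RRM} is convex, yet \citet{LZH} show that it does not estimate $\theta^*$ in general. Their corrected convex criterion needs preliminary estimates of the conditional ES. The remaining approach is to fit the quantile first and the ES second \citep{B}. Motivated by the non-convexity of the joint losses, \citet{HTZ} developed a robust two-step method and its theory with many regressors. Sparse and deep versions followed \citep{ZHTZ,YTWZ}.

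These results leave a basic question open. A loss need not take the quantile and the ES as its arguments. It may be minimized over some other space, with $\theta^*$ read off from the minimizer by a link function. Is there a convex loss of this kind, and how many parameters must it have? The least such number is the \emph{convex elicitation complexity} \citep{FK}. Even without covariates it has been unknown. \citet{FFW} proved that it is at least two for ES. They conjectured that it is at least three, which would have shown that convexity can cost extra dimensions.

This paper answers the question for model \eqref{model}, for every $p$. The results are as follows.

\begin{itemize}
\item \emph{A convex loss exists.} Shift $Y$ so that the ES is positive, and let $\rho_\alpha$ be the check function. The loss
\begin{equation}\label{intro}
\tfrac12(y-x^\T\theta)^2+\alpha^{-1}\rho_\alpha\big(y\,x^\T\theta-x^\T Ax\big)
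\end{equation}
is jointly convex in the vector $\theta$ and the symmetric matrix $A$. Its risk is minimized at $\theta^*$ and $A^*=(\theta^*\beta^{*\T}+\beta^*\theta^{*\T})/2$ (Theorem~\ref{thm:upper}). It has $p(p+3)/2$ parameters. For $p=1$ this is two, contrary to the conjecture.

\item \emph{Its dimension is optimal.} Under standard regularity conditions, every convex formulation that recovers $\theta^*$ has at least $p(p+3)/2$ parameters (Theorem~\ref{thm:main}). This holds even if the covariate distribution is known and the coefficients lie in an arbitrarily small open set. One non-convex problem in $2p$ parameters suffices, and so do two successive convex problems in $p$ parameters each. The gap that was sought in ES itself therefore appears in ES regression, and it is quadratic.

\item \emph{The estimator has the expected guarantees.} It is asymptotically equivalent to the oracle that knows $\beta^*$. With a nuclear norm penalty it attains the rate $\sqrt{p/n}$, up to a logarithm, under a second moment condition (Theorems~\ref{thm:clt} and~\ref{thm:rate}). Convexity also yields forecasting guarantees that need neither a correct model nor independent data (Theorem~\ref{thm:free}).
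\end{itemize}

The loss comes from two familiar devices applied to a Fissler--Ziegel loss. The first is the perspective transform, which makes location-scale likelihoods concave \citep{O,CM}; \citet{Tay} relates ES to one such likelihood. The second replaces a product of two vectors by a matrix, as in blind deconvolution \citep{ARR}. The lower bound is the main technical contribution. It starts from the observation of \citet{RA} and \citet{FFW} that a minimizer does not move when the distribution is perturbed without changing the mean score. That observation concerns only estimating equations, and $2p$ equations identify the model. To go beyond $2p$ we use distributions whose quantile is not unique. There, convexity forces a single score to serve many quantile vectors at once.

\medskip\noindent{\sc Notation}: We write $u_+=\max(u,0)$, $\rho_\alpha(u)=\alpha u+(-u)_+$, and $\ind$ for an indicator. The average over $i=1,\dots,n$ is $\En$. The first coordinate of $X$ is $1$, and ${\rm e}_j$ is the $j$th unit vector. We put $\Sigma=\EE XX^\T$ and $\hat\Sigma=\En X_iX_i^\T$, and $\|u\|_B^2=u^\T Bu$. The operator, Frobenius and nuclear norms are $\|\cdot\|_{\rm op}$, $\|\cdot\|_F$ and $\|\cdot\|_*$.

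\section{Preliminaries and Background}

\subsection{The Joint Model}

We call $q$ an $\alpha$-quantile of $Y$ if $\PP(Y<q)\le\alpha\le\PP(Y\le q)$. The first equation in \eqref{model} means that $X^\T\beta^*$ is a conditional $\alpha$-quantile, so atoms are allowed. We assume throughout that $\Sigma$ is positive definite. Define
\[
Z(q,y)=q-\alpha^{-1}(q-y)_+ .
\]
By \citet{RU}, the maximum of $q\mapsto\EE Z(q,Y)$ is $\ES_\alpha(Y)$, and the maximizers are the $\alpha$-quantiles. In particular, ES is linear along mixtures of distributions that share a quantile.

Given a quantile $q^*$, the \emph{tail indicator} $\lambda^*$ equals $1$ on $\{Y<q^*\}$ and $0$ on $\{Y>q^*\}$. On $\{Y=q^*\}$ it takes a constant value in $[0,1]$ that makes $\EE\lambda^*=\alpha$. Then $\EE(\lambda^*Y)=\alpha\,\ES_\alpha(Y)$. In regression we define $\lambda^*$ conditionally on $X$, with $q^*=X^\T\beta^*$.

If $\beta^*$ were known, one could use the oracle estimator
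\begin{equation}\label{oracle}
\ora=\hat\Sigma^{-1}\En X_iZ(X_i^\T\beta^*,Y_i).
\end{equation}
The two-step estimator replaces $\beta^*$ in \eqref{oracle} by a quantile regression estimate.

\subsection{A Non-convex Joint Loss}

A simple member of the Fissler--Ziegel family, closely related to the loss of \citet{AS}, is
\begin{equation}\label{fz}
S(q,e;y)=\tfrac12e^2-e\,Z(q,y),\qquad e\ge0.
\end{equation}
Its expectation is minimized at the quantile and the ES whenever the ES is positive. If the ES has a known lower bound, positivity is arranged by adding a constant to $Y$. Such a bound exists, for example, when the covariates and the parameter space are bounded.

The non-convexity of this loss is a real computational obstacle.

\begin{proposition}\label{prop:np}
Let $\alpha=1/2$. Given rational data with $Y_i>0$, it is NP-hard to compute the minimum of $\sum_iS(X_i^\T\beta,X_i^\T\theta;Y_i)$ over all $(\beta,\theta)$ with $\min_iX_i^\T\theta\ge0$.
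\end{proposition}

\section{Convex Expected Shortfall Regression}

\subsection{Motivation}

Consider first the problem without covariates. In \eqref{fz}, use the product $u=eq$ as a parameter in place of $q$. For $e\ge0$ we have $S(q,e;y)=\ell(e,eq;y)$, where
\begin{equation}\label{ell}
\ell(e,u;y)=\tfrac12e^2-u+\alpha^{-1}(u-ey)_+
=\tfrac12(y-e)^2+\alpha^{-1}\rho_\alpha(ey-u)-\tfrac12y^2 .
\end{equation}
The function $\ell$ is finite and convex in $(e,u)$ on all of $\RR^2$.

\begin{proposition}\label{prop:one}
Let $Y$ be integrable with $e^*=\ES_\alpha(Y)>0$. For all $(e,u)\in\RR^2$,
\begin{equation}\label{calib}
\EE\ell(e,u;Y)\ge-\tfrac12e^{*2}+\tfrac12(e-e^*)^2 .
\end{equation}
The value $-e^{*2}/2$ is attained if and only if $e=e^*$ and $u/e^*$ is an $\alpha$-quantile of $Y$.
\end{proposition}

Thus two dimensions suffice on every class of distributions whose ES is bounded below, such as the densities on a given bounded interval. This disproves the conjecture of \citet{FFW}. Proposition~\ref{prop:bayes} gives a two-dimensional convex loss for all integrable distributions at once, with a half-plane as its parameter space.

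\subsection{The Lifted Loss}

Under \eqref{model}, the product of the ES and the quantile is the quadratic form $x^\T A^*x$. We treat its matrix as a free symmetric parameter and set
\begin{equation}\label{loss}
L(\theta,A;x,y)=\ell(x^\T\theta,\,x^\T Ax;\,y).
\end{equation}
Up to the term $y^2/2$, this is \eqref{intro}.

\begin{theorem}\label{thm:upper}
Assume \eqref{model}, $\EE(\|X\|_2^2+\|X\|_2|Y|)<\infty$, and $X^\T\theta^*>0$ almost surely. The loss \eqref{loss} is convex in $(\theta,A)$, and for all $(\theta,A)$,
\[
\EE L(\theta,A;X,Y)-\EE L(\theta^*,A^*;X,Y)\ge\tfrac12\|\theta-\theta^*\|_\Sigma^2 .
\]
If the conditional quantile is unique and the non-constant covariates have a joint density, then $(\theta^*,A^*)$ is the only minimizer.
\end{theorem}

The quantile coefficients are recovered as $\beta^*=2A^*\theta^*/\|\theta^*\|_2^2-(\theta^{*\T}A^*\theta^*)\theta^*/\|\theta^*\|_2^4$.

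\subsection{The Estimator and Its Dual}

Suppose that $\hat\Sigma$ is invertible. For $\kappa\ge0$ define
\begin{equation}\label{est}
(\hat\theta_\kappa,\hat A_\kappa)\in\mathop{\rm argmin}_{\theta,A}\Big\{\En L(\theta,A;X_i,Y_i)+\frac\kappa\alpha\|\hat\Sigma^{1/2}A\hat\Sigma^{1/2}\|_*\Big\}.
\end{equation}
For $\kappa=0$ this is a convex quadratic program with no tuning parameter. The penalty exploits the fact that $A^*$ has rank at most two. To describe the solution, let
\[
\theta(\lambda)=\alpha^{-1}\hat\Sigma^{-1}\En\lambda_iY_iX_i,\qquad
\Lambda_\kappa=\big\{\lambda\in[0,1]^n:\ -\kappa\hat\Sigma\preceq\En(\lambda_i-\alpha)X_iX_i^\T\preceq\kappa\hat\Sigma\big\}.
\]

\begin{proposition}\label{prop:dual}
Problem \eqref{est} has a solution, and $\hat\theta_\kappa=\theta(\hat\lambda)$, where $\hat\lambda$ minimizes $\|\theta(\lambda)\|_{\hat\Sigma}$ over $\Lambda_\kappa$.
\end{proposition}

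A vector $\lambda\in\Lambda_0$ is a fractional subsample of size $\alpha n$ whose covariates have the same first and second moments as the full sample. For such a vector, $\theta(\lambda)$ is the least squares fit on the subsample. So $\hat\theta_0$ is \emph{the smallest least squares fit over all balanced $\alpha$-subsamples}. The dual of quantile regression balances first moments only \citep{GJ}. Related balancing constraints are used in sensitivity analysis by \citet{DG}.

\section{Statistical Theory}

\subsection{The Least Dimension of a Convex Formulation}

The model has $2p$ parameters, so the matrix $A$ looks wasteful. We now show that no part of it can be saved. A lower bound is stronger when the class of distributions is smaller, so we work with a very regular class.

\begin{cond}\label{c1}
The law $\mu$ of $X$ is fixed and has compact support $\cX$, and the non-constant covariates have a joint Lebesgue density. The set $\Theta$ is a nonempty open subset of $\{(\beta,\theta):x^\T\theta<x^\T\beta\text{ on }\cX\}$. The class $\cP$ consists of the laws $P$ of $(X,Y)$ such that $X\sim\mu$, $Y$ is bounded, and \eqref{model} holds with coefficients $(\beta_P,\theta_P)\in\Theta$. In addition, $Y$ has a conditional density that is Lipschitz in $y$ and bounded away from zero at $y=x^\T\beta_P$, both uniformly in $x$. The constants may depend on $P$.
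\end{cond}

The class $\cP$ is nonempty, since it contains location-scale models. A \emph{convex formulation of dimension $D$} consists of an open convex set $\cV\subseteq\RR^D$, a loss $L:\cV\times\cX\times\RR\to\RR$, a penalty $J:\cV\to(-\infty,\infty]$ and a link $\psi:\cV\to\RR^p$ that satisfy the next condition. Write
\[
R_P(v)=\EE_PL(v;X,Y)+J(v),\qquad M(P)=\mathop{\rm argmin}_{v\in\cV}R_P(v).
\]

\begin{cond}\label{c2}
(i) The loss $L$ is continuous, and convex in $v$. For each $v$ it is differentiable at $v$ for almost every $(x,y)$, with respect to the product of $\mu$ and Lebesgue measure.
(ii) The penalty $J$ is proper, convex and lower semicontinuous, and the link $\psi$ is continuous.
(iii) For every $P\in\cP$, the set $M(P)$ is nonempty and compact, and $\psi(v)=\theta_P$ for all $v\in M(P)$.
\end{cond}

Part (i) allows kinks like those of the check and hinge losses. It makes the expected loss differentiable under continuous distributions, which \citet{FZ} also assume in their characterization. The penalty may encode any closed convex constraint, including a semidefinite one. Part (iii) is Fisher consistency for the ES coefficients alone. The minimizer need not be unique and need not reveal $\beta_P$. All four ingredients may depend on $\mu$ and $\Theta$.

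\begin{theorem}\label{thm:main}
Under Condition~\ref{c1}, for every $\alpha\in(0,1)$ and $p\ge1$, every convex formulation has dimension
\[
D\ge\frac{p(p+3)}2 .
\]
If $x^\T\theta$ is bounded below over $x\in\cX$ and $(\beta,\theta)\in\Theta$, then the loss \eqref{loss}, applied after a shift of $Y$, attains this bound.
\end{theorem}

The proof has three parts. First, Fisher consistency and convexity force the span of the score $\nabla_vL$ to contain $p$ functions of the form $w(X)Z(X^\T\beta_P,Y)$, up to functions of $X$. These are the Neyman-orthogonal scores of the two-step method. Second, we open a small gap in the distribution at the quantile, so that every $b$ near $\beta_P$ is a quantile coefficient. The score of a convex loss is the same at all minimizers of the risk. Hence one $D$-dimensional space must contain orthogonal scores for all these $b$. Third, such a space must accommodate the $p$ weights $w$ and also their products with the $p$ covariates. The products span at least $p(p+1)/2$ dimensions.

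\begin{remark}
The least dimension has order $p^2$ even when the ES has no lower bound. Let $\gamma$ range over an open ball of radius $r$ about ${\rm e}_1$ on which $x^\T\gamma>0$ for all $x\in\cX$, and put $\Phi(\gamma)=-\log(r^2-\|\gamma-{\rm e}_1\|_2^2)$. For positive definite $B$, consider the convex loss
\[
\alpha^{-1}(x^\T Ax-y\,x^\T\gamma)_+-x^\T Ax+\Phi(\gamma)+\|B-xx^\T\|_F^2 .
\]
The minimum over $A$ of the expectation of the first two terms is $-\gamma^\T\Sigma\theta_P$. At the minimizer, therefore, $B=\Sigma$ and $\theta_P=B^{-1}\nabla\Phi(\gamma)$. This formulation has dimension $p^2+2p$.
\end{remark}

\subsection{Estimation and Inference}

In this subsection the observations are i.i.d.\ from \eqref{model}, and $X^\T\theta^*\ge a$ almost surely for a constant $a>0$. Conditions~\ref{c1} and~\ref{c2} are not assumed. The first result shows that the extra parameters cost nothing to first order.

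\begin{theorem}\label{thm:clt}
Let $p$ be fixed, $X$ bounded and $\EE Y^2<\infty$. Suppose that the conditional $\alpha$-quantile is almost surely unique. Then $\hat\theta_0-\ora=o_\PP(n^{-1/2})$. Consequently,
\[
\sqrt n(\hat\theta_0-\theta^*)\xrightarrow{\rm d}\mathcal N(0,\Sigma^{-1}\Omega\Sigma^{-1}),\qquad
\Omega=\EE\big[\{Z(X^\T\beta^*,Y)-X^\T\theta^*\}^2XX^\T\big].
\]
\end{theorem}

This is also the limit of the two-step estimator. The next result shows that, with the penalty, the sample size need only exceed a multiple of $p$, although the program has order $p^2$ variables.

\begin{cond}\label{c3}
The vector $W=\Sigma^{-1/2}X$ satisfies $\PP(|u^\T W|\ge\upsilon z)\le2e^{-z^2/2}$ for all unit vectors $u$ and all $z\ge0$. Moreover, $\EE(Y^2|X)\le\sigma^2$ almost surely.
\end{cond}

\begin{theorem}\label{thm:rate}
Assume Condition~\ref{c3}. There are constants $C_0,C_1,C_2$, depending only on $(\alpha,a,\upsilon,\sigma)$, with the following property. Let $t>0$, $k=\lceil p+t\rceil$ and $n\ge C_1k$. Clip the responses to $[-\tau,\tau]$ with $\tau=\sigma\sqrt{n/k}$, and solve \eqref{est} with $\kappa=C_0\sqrt{k/n}$. Then, with probability at least $1-e^{-t}$,
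\[
\|\hat\theta_\kappa-\theta^*\|_\Sigma\le C_2\sqrt{\frac{k\log(en/k)}{n}} .
\]
\end{theorem}

Apart from the logarithm, the dependence on $(n,p,t)$ matches that of the robust two-step estimator of \citet{HTZ}. Their result needs only a bound on the lower-tail variance, but it assumes a Lipschitz conditional density that is bounded away from zero at the quantile. Theorem~\ref{thm:rate} covers discrete responses and holds even if $\beta^*$ is not identified.

\subsection{Forecasting without a Model}

Forecasts of risk are compared through joint losses such as \eqref{fz}, usually on dependent data for which \eqref{model} is only an approximation. Convexity gives guarantees in that setting too. Suppose that all responses are at least $a>0$. We turn any $(\theta,A)$ into the forecasts
\begin{equation}\label{forecast}
\bar e(x)=\max(x^\T\theta,a),\qquad \bar q(x)=\frac{x^\T Ax+a\{\bar e(x)-x^\T\theta\}}{\bar e(x)} .
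\end{equation}

\begin{theorem}\label{thm:free}
Let $(X_i,Y_i)$, $i\le n$, be any sequence with $Y_i\ge a>0$. Let $(\beta,\theta)$ be any pair with $\min_iX_i^\T\theta\ge0$, and put $S_n(\beta,\theta)=\En S(X_i^\T\beta,X_i^\T\theta;Y_i)$.
\begin{itemize}
\item[(i)] The forecasts \eqref{forecast} built from $(\hat\theta_0,\hat A_0)$ satisfy $\En S(\bar q(X_i),\bar e(X_i);Y_i)\le S_n(\beta,\theta)$.
\item[(ii)] Suppose that $\|X_i\|_2$, $Y_i$, $\|\beta\|_2$ and $\|\theta\|_2$ are at most $K$. There is an algorithm, depending only on $(n,K,a,\alpha)$, that computes $(\bar q_i,\bar e_i)$ from $X_i$ and the earlier observations in $O(p^2)$ operations per step, and
\[
\En S(\bar q_i,\bar e_i;Y_i)\le S_n(\beta,\theta)+C(K,\alpha)\,n^{-1/2}.
\]
\end{itemize}
\end{theorem}

Part (i) does not conflict with Proposition~\ref{prop:np}, because $\bar q$ is not required to be linear.

\section{Nonparametric Models and Other Risk Measures}

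Inequality \eqref{calib} holds conditionally on $X$. Suppose that the true ES function $e^*$ is positive and square integrable. Then, for any functions $e$ and $u$, the error $\EE\{e(X)-e^*(X)\}^2$ is at most twice the excess $\ell$-risk. Any method for convex risk minimization therefore estimates the ES function. If the quantile and the ES lie in linear spaces $\mathcal Q$ and $\mathcal E$, it suffices to let $u$ range over the span of their products. For splines of fixed degree on a common partition, the products are piecewise polynomials on that partition. The dimension then grows only by a constant factor.

The construction also extends to every minimal expected convex loss.

\begin{proposition}\label{prop:bayes}
Let $\ell_0(b;y)$ be convex in $b\in\RR^m$. Suppose that $\EE\ell_0(b;Y)$ is finite for all $b$ and attains its minimum $B^*$. The loss $t\,\ell_0(u/t;y)+t\log t-t$ is convex in $(u,t)\in\RR^m\times(0,\infty)$. Its risk is minimized exactly when $t=\exp(-B^*)$ and $u/t$ minimizes $\EE\ell_0(\cdot\,;Y)$.
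\end{proposition}

\citet{FK} showed that such a minimum can be elicited with one extra dimension. Proposition~\ref{prop:bayes} shows that convexity can be kept as well. With $\ell_0=-Z$ it gives $\ES_\alpha(Y)=\log t$ for every integrable $Y$. More generally, a positive combination of ES at $m$ levels has a convex loss in $m+1$ dimensions.

\section{Conclusion and Discussions}

ES regression can be carried out by minimizing one convex loss, and the least number of parameters is $p(p+3)/2$. The non-convexity of the joint loss \eqref{fz} can thus be removed, but for $p\ge2$ no change of coordinates in $2p$ dimensions removes it. This also gives a precise justification for two-step methods: they achieve with $2p$ parameters what a single convex problem cannot.

Three questions remain. Condition~\ref{c2} excludes losses that have a data-dependent kink at the same parameter value for a positive fraction of the observations, and we do not know whether such losses can do better. Theorem~\ref{thm:clt} treats fixed $p$ only. Finally, we have not studied the numerical performance of \eqref{est}.

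\appendix
\section{Proofs of Main Results}

\subsection{Supporting lemmas}

Fix a convex formulation. Let $\bar\cP$ be defined like $\cP$ but without any requirement on the conditional density. Its members may have atoms and non-unique quantiles. We use two operations on $P\in\bar\cP$ with coefficients $(\beta,\theta)\in\Theta$.

\emph{Opening a gap.} Represent $Y$ as its conditional quantile function evaluated at a uniform variable $U$ independent of $X$. Let $\zeta\in[1,2]$ be independent of $(X,U)$, with a density that is Lipschitz on $\RR$. Subtract $\eta\zeta$ from $Y$ if $U\le\alpha$, and add $\eta\zeta$ otherwise. Call the resulting law $P^\eta$. It has a conditional density that is Lipschitz uniformly in $x$. It puts conditional mass $\alpha$ below $x^\T\beta-\eta$ and mass $1-\alpha$ above $x^\T\beta+\eta$. Its ES coefficient is $\theta-\eta(\EE\zeta){\rm e}_1$.

\emph{Selecting a quantile.} Let $\xi\in[-1,1]$ be independent of $X$, with $\alpha$-quantile zero and a Lipschitz density that is positive at zero. Let $Q_{b,s}$ be the law of $(X,X^\T b+s\xi)$. If $\max_{x\in\cX}|x^\T(b-\beta)|<\eta$, put
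\[
P^{\eta,b,\pi}=(1-\pi)P^\eta+\pi Q_{b,1},\qquad 0<\pi<1.
\]
Both components have $x^\T b$ as a quantile, and both have linear ES. The mixture therefore satisfies \eqref{model}. Since $\Theta$ is open, $P^{\eta,b,\pi}\in\cP$ when $\eta$, $\|b-\beta\|_2$ and $\pi$ are small.

\begin{lemma}\label{lem:stab}
Let $P_j\to P$ weakly, with all laws supported in one compact subset of $\cX\times\RR$. Suppose that $M(P)$ is nonempty and compact. Then so is $M(P_j)$ for large $j$, and every sequence $v_j\in M(P_j)$ has a subsequence that converges to a point of $M(P)$.
\end{lemma}

\begin{lemma}\label{lem:closure}
If $P\in\bar\cP$ has ES coefficient $\theta$, and $M(P)$ is nonempty and compact, then $\theta\in\psi(M(P))$.
\end{lemma}

Write $V_v=\nabla_vL(v;X,Y)$ for the score. Since $L$ is continuous and convex in $v$, the score is bounded when $(v,Y)$ ranges over a compact set. If $v_j\to v$, then $V_{v_j}\to V_v$ almost everywhere. This is because gradients of a convex function converge at any point where it is differentiable.

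\begin{lemma}\label{lem:score}
Let $P\in\bar\cP$ have a conditional density, and let $v\in M(P)$. For $v'\in\cV$ put
\[
\tilde L(v')=L(v';X,Y)-L(v;X,Y)-V_v^\T(v'-v),\qquad
\tilde J(v')=J(v')-J(v)+(\EE_PV_v)^\T(v'-v).
\]
Both are nonnegative, and $R_P(v')-R_P(v)=\EE_P\tilde L(v')+\tilde J(v')$. If also $v'\in M(P)$, then $V_{v'}=V_v$ almost surely under $P$.
\end{lemma}

\begin{lemma}\label{lem:orth}
Let $P\in\cP$ and $v\in M(P)$. There are a matrix $C\in\RR^{p\times D}$ and bounded functions $w,g:\cX\to\RR^p$ such that $\EE\{w(X)X^\T\}=I_p$ and
\[
CV_v=w(X)Z(X^\T\beta_P,Y)+g(X)\qquad P\text{-almost surely}.
\]
\end{lemma}

\begin{lemma}\label{lem:prod}
Let $w_1,\dots,w_p$ be measurable functions that are linearly independent modulo $\mu$-null sets. The products $x_lw_j(x)$, $1\le j,l\le p$, span a space of dimension at least $p(p+1)/2$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}

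For the upper bound, shift $Y$ so that $x^\T\theta>0$ throughout. Take the loss \eqref{loss} on $\cV=\{(\theta,A):\EE X^\T\theta>0\}$, with $J=0$ and the link that returns $\theta$ and undoes the shift. On $\cV$ we have $\theta\ne0$, so the set of kinks $\{(x,y):x^\T Ax=y\,x^\T\theta\}$ is null. Theorem~\ref{thm:upper} gives Condition~\ref{c2}(iii). We turn to the lower bound.

\medskip\noindent{\sc Step 1. A law with a gap and a score of maximal rank.}
For $P\in\cP$, let $r(P)$ be the rank of $\EE_P{\rm Cov}_P(V_v|X)$, where $v\in M(P)$. By Lemma~\ref{lem:score} it does not depend on the choice of $v$. Choose $P_*\in\cP$ with the largest rank $r=r(P_*)\le D$, and let $\beta=\beta_{P_*}$.

Translation is continuous in $L_1$, so $P_*^\eta\to P_*$ in total variation as $\eta\to0$. By Lemma~\ref{lem:stab}, along a sequence $\eta\to0$ there are points $v^\eta\in M(P_*^\eta)$ that converge to some $v_*\in M(P_*)$. Their scores converge boundedly and almost everywhere. Hence the expected conditional covariance of $V_{v^\eta}$ under $P_*^\eta$ converges to that of $V_{v_*}$ under $P_*$. It therefore has rank at least $r$ for small $\eta$ in the sequence.

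Fix such an $\eta$, small enough that $G=P_*^\eta$ belongs to $\bar\cP$ with quantile coefficient $\beta$ and that $M(G)$ is compact. In the rest of the proof a bar denotes conditional centering under $G$, so that $\bar F=F-\EE_G(F|X)$. Let $\cW\subset L_2(G)$ be the span of the coordinates of $\bar V_{v^\eta}$. Then
\[
r\le\dim\cW\le D .
\]

\medskip\noindent{\sc Step 2. The space $\cW$ contains orthogonal scores for every nearby quantile.}
Write $Z_b=Z(X^\T b,Y)$. Let $\mathcal M_b$ be the closed subspace of $L_2(G)$ formed by the square integrable functions $w(X)\bar Z_b$. We claim that
\begin{equation}\label{claim}
\dim(\cW\cap\mathcal M_b)\ge p\qquad\text{for all $b$ in a neighborhood of $\beta$}.
\end{equation}

Fix $b$ near $\beta$ and let $G_\pi=P_*^{\eta,b,\pi}$, which lies in $\cP$ for small $\pi$. Choose $v_\pi\in M(G_\pi)$. By Lemma~\ref{lem:stab}, along a sequence $\pi\to0$ these points converge to a point of $M(G)$. The limit may depend on $b$, but by Lemma~\ref{lem:score} its score equals $V_{v^\eta}$ almost surely under $G$. Thus
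\begin{equation}\label{conv}
\bar V_{v_\pi}\to\bar V_{v^\eta}\quad\text{in }L_2(G).
\end{equation}
Let $\cW_\pi\subset L_2(G)$ be the span of the coordinates of $\bar V_{v_\pi}$. Since $G\ll G_\pi$, an identity that holds almost surely under $G_\pi$ also holds under $G$. This has two consequences.

First, a linear combination of the coordinates of $V_{v_\pi}$ that is a function of $X$ under $G_\pi$ is one under $G$. Hence $\dim\cW_\pi\le r(G_\pi)\le r$.

Second, Lemma~\ref{lem:orth} applied to $G_\pi$ gives $C_\pi\bar V_{v_\pi}=w_\pi(X)\bar Z_b$, where the $p$ coordinates of $w_\pi$ are linearly independent. The conditional variance of $Z_b$ under $G$ is positive. So $\cW_\pi\cap\mathcal M_b$ contains $p$ orthonormal functions.

Select $r$ linearly independent coordinates of $\bar V_{v^\eta}$. By \eqref{conv}, the same coordinates of $\bar V_{v_\pi}$ have Gram matrices that converge to an invertible limit. Since $\dim\cW_\pi\le r$, they form a basis of $\cW_\pi$ for small $\pi$. In this basis the $p$ orthonormal functions have bounded coefficients. Along a subsequence they converge to $p$ orthonormal functions in $\cW\cap\mathcal M_b$. This proves \eqref{claim}.

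\medskip\noindent{\sc Step 3. Counting dimensions.}
Let $T=1-\alpha^{-1}\ind(Y<X^\T\beta)$. Since $G$ has no mass in the gap, for all small $d\in\RR^p$,
\[
\bar Z_{\beta+d}=\bar Z_\beta+(X^\T d)\,T\qquad G\text{-almost surely}.
\]
Given $X$ and the event $\{Y<X^\T\beta\}$, the variable $\bar Z_\beta$ has a continuous distribution and $T$ is a nonzero constant. So $w(X)\bar Z_\beta+g(X)T=0$ implies $w=g=0$. The linear space
\[
\mathcal N=\{(w,g):w(X)\bar Z_\beta+g(X)T\in\cW\}
\]
therefore has dimension at most $D$. On $\mathcal N$ define the linear maps $K_d(w,g)=g-(x^\T d)w$. By \eqref{claim}, $\dim\ker K_d\ge p$ for all $d$ in an open ball about zero. Choose $d$ in that ball for which $K_d$ has the largest rank.

Let $(w,g)\in\ker K_d$ and $l\le p$. We show that $x_lw\in{\rm im}\,K_d$, by a classical argument on spaces of matrices of bounded rank \citep{Fl}. Let $K_dn_1,\dots,K_dn_m$ be a basis of the image, and put $d'=d+s{\rm e}_l$ with $s\ne0$. The image of $K_{d'}$ contains $K_{d'}n_1,\dots,K_{d'}n_m$, and it also contains $-s^{-1}K_{d'}(w,g)=x_lw$. If $x_lw\notin{\rm im}\,K_d$, these $m+1$ functions are independent for small $s$. That contradicts the choice of $d$.

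An element of $\ker K_d$ is determined by its first component. The kernel thus supplies $p$ linearly independent functions $w$, and Lemma~\ref{lem:prod} gives
\[
D\ge\dim\mathcal N=\dim\ker K_d+\dim{\rm im}\,K_d\ge p+\frac{p(p+1)}2 .
\]
This completes the proof. \qed

\subsection{Proofs of Proposition~\ref{prop:one}, Theorem~\ref{thm:upper} and Proposition~\ref{prop:bayes}}

Since $(u-eY)_+\ge\lambda^*(u-eY)$, we have
\[
\EE\ell(e,u;Y)\ge\tfrac12e^2-u+\alpha^{-1}\EE\{\lambda^*(u-eY)\}=\tfrac12e^2-ee^*,
\]
which is \eqref{calib}. The value $-e^{*2}/2$ thus requires $e=e^*$. In that case $\EE\ell(e^*,u;Y)=e^{*2}/2-e^*\EE Z(u/e^*,Y)$. This equals $-e^{*2}/2$ exactly when $u/e^*$ is a quantile, which proves Proposition~\ref{prop:one}.

The loss \eqref{loss} is a convex function composed with a linear map. Applying Proposition~\ref{prop:one} conditionally on $X$ gives the inequality in Theorem~\ref{thm:upper}. If the quantile is unique, every minimizer has $\theta=\theta^*$ and $X^\T(A-A^*)X=0$ almost surely. A polynomial that vanishes on a set of positive Lebesgue measure is zero, so $A=A^*$.

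In Proposition~\ref{prop:bayes}, the first term is the perspective of a convex function and hence convex. For fixed $t$ the minimal risk is $tB^*+t\log t-t$. Its unique minimizer is $t=\exp(-B^*)$. \qed

\subsection{Proof of Proposition~\ref{prop:dual}}

By the second form in \eqref{ell}, the objective is coercive in $\theta$ and the values $X_i^\T AX_i$. If $\kappa>0$ it is also coercive in $A$. So a minimizer exists. The objective is the maximum over $\lambda\in[0,1]^n$ of
\[
\tfrac12\|\theta\|_{\hat\Sigma}^2-\theta^\T\hat\Sigma\,\theta(\lambda)
+\alpha^{-1}\big[\En(\lambda_i-\alpha)X_i^\T AX_i+\kappa\|\hat\Sigma^{1/2}A\hat\Sigma^{1/2}\|_*\big].
\]
The operator and nuclear norms are dual. Hence the infimum of the bracket over $A$ is zero if $\lambda\in\Lambda_\kappa$ and $-\infty$ otherwise. The other terms have the unique minimizer $\theta=\theta(\lambda)$, with value $-\|\theta(\lambda)\|_{\hat\Sigma}^2/2$. The minimax theorem applies because $[0,1]^n$ is compact. It shows that $(\hat\theta_\kappa,\hat A_\kappa,\hat\lambda)$ is a saddle point, and so $\hat\theta_\kappa=\theta(\hat\lambda)$. \qed

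\subsection{Proofs of Theorems~\ref{thm:clt} and~\ref{thm:rate}}

We begin with two deterministic facts. Here $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the norm and inner product defined by $\hat\Sigma$. Let $\varepsilon_i=Y_i-X_i^\T\beta^*$ and $\nu_i(\lambda)=(\lambda_i-\lambda_i^*)\varepsilon_i$. Then $0\le\nu_i(\lambda)\le|\varepsilon_i|$ for $\lambda\in[0,1]^n$. Since
\[
\alpha^{-1}\lambda_iY_i=Z(X_i^\T\beta^*,Y_i)+\alpha^{-1}\nu_i(\lambda)+\alpha^{-1}(\lambda_i-\alpha)X_i^\T\beta^*,
\]
every $\lambda\in\Lambda_\kappa$ satisfies
\begin{equation}\label{ident}
\theta(\lambda)=\ora+\alpha^{-1}\hat\Sigma^{-1}\En X_i\nu_i(\lambda)+\Delta(\lambda),\qquad \|\Delta(\lambda)\|\le\kappa\|\beta^*\|/\alpha .
\end{equation}
Proposition~\ref{prop:dual} gives $\|\hat\theta_\kappa\|\le\|\theta(\lambda)\|$. Expanding both squares about $\theta^*$ yields $2\langle\theta^*,\hat\theta_\kappa-\theta(\lambda)\rangle\le\|\theta(\lambda)-\theta^*\|^2$. Together with \eqref{ident} and $X_i^\T\theta^*\ge a$, this shows that for every $\lambda\in\Lambda_\kappa$,
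\begin{equation}\label{basic}
a\,\En\nu_i(\hat\lambda)\le\En(X_i^\T\theta^*)\nu_i(\lambda)+\tfrac\alpha2\|\theta(\lambda)-\theta^*\|^2+2\kappa\|\theta^*\|\|\beta^*\| .
\end{equation}

\medskip\noindent{\sc Proof of Theorem~\ref{thm:clt}.}
We construct a point of $\Lambda_0$ close to $\lambda^*$. Let $\cX$ be the support of $X$, and let $\mathcal S$ be the span of $\{xx^\T:x\in\cX\}$ with the Frobenius norm. By compactness there is $c>0$ such that $\max_{x\in\cX}|x^\T Ax|>2c$ for every unit $A\in\mathcal S$. Choose unit matrices $A_1,\dots,A_m\in\mathcal S$ such that every unit $A\in\mathcal S$ has $\max_{x\in\cX}|x^\T(A-A_j)x|\le c$ for some $j$. Fix $\eta>0$ and put
\[
d_{ij}=\ind(|\varepsilon_i|\le\eta)\big\{(1-\lambda_i^*)\ind(X_i^\T A_jX_i>2c)-\lambda_i^*\ind(X_i^\T A_jX_i<-2c)\big\}.
\]
Uniqueness of the quantile gives $\PP(\varepsilon_i<-\eta|X_i)<\alpha<\PP(\varepsilon_i\le\eta|X_i)$, and so $\EE|d_{ij}|>0$. Let $N=\En(\lambda_i^*-\alpha)X_iX_i^\T\in\mathcal S$ and $s=\|N\|_F/c=O_\PP(n^{-1/2})$. With probability tending to one, $s<\min_j\En|d_{ij}|$.

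Consider all $\lambda\in[0,1]^n$ with $\En|\lambda_i-\lambda_i^*|\le s$ and with $\lambda_i=\lambda_i^*$ whenever $|\varepsilon_i|>\eta$. The corresponding matrices $\En(\lambda_i-\lambda_i^*)X_iX_i^\T$ form a compact convex subset of $\mathcal S$. The choices $\lambda_i=\lambda_i^*+s\,d_{ij}/\En|d_{ij}|$ show that its support function is at least $cs=\|N\|_F$ in every unit direction. The set therefore contains $-N$. This gives $\lambda\in\Lambda_0$ with $\En\nu_i(\lambda)\le\eta s$.

Insert this $\lambda$ in \eqref{ident} and \eqref{basic}. Since $X$ is bounded and $\ora-\theta^*=O_\PP(n^{-1/2})$, we obtain $\En\nu_i(\hat\lambda)\le C\eta s+O_\PP(n^{-1})$. Neither $C$ nor $s$ depends on $\eta$, so $\En\nu_i(\hat\lambda)=o_\PP(n^{-1/2})$. The $\nu_i(\hat\lambda)$ are nonnegative, so \eqref{ident} gives $\hat\theta_0-\ora=o_\PP(n^{-1/2})$. The central limit theorem for \eqref{oracle} completes the proof. \qed

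\medskip\noindent{\sc Proof of Theorem~\ref{thm:rate}.}
Put $r=\sqrt{k/n}$ and $l=\log(en/k)$. Condition~\ref{c3} bounds $|X^\T\beta^*|$ and $|X^\T\theta^*|$ by constants. For large $C_1$ we have $\tau>|X^\T\beta^*|$, so clipping changes neither the quantile nor $\lambda^*$. Define $\varepsilon_i$ and $\ora$ from the clipped responses. Then \eqref{ident} and \eqref{basic} remain valid.

For the clipped data let $\omega_i=Z(X_i^\T\beta^*,Y_i)-X_i^\T\theta^*$. Both $\varepsilon_i$ and $\omega_i$ are bounded by $C\tau$ and have conditional second moments at most $C$. Also $|\EE(\omega_i|X_i)|\le\sigma^2/(\alpha\tau)\le Cr$. We apply Bernstein's inequality on a $1/4$-net of the unit sphere, which has at most $9^p$ points \citep[Chapters 2 and 4]{V}. With probability at least $1-e^{-t}$, all of the following hold:
\begin{gather*}
\|\En W_iW_i^\T-I_p\|_{\rm op}\le\tfrac12,\qquad \|\En(\lambda_i^*-\alpha)W_iW_i^\T\|_{\rm op}\le Cr,\\
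\|\En\omega_iW_i\|_2\le C(r+\tau r^2),\qquad \En\varepsilon_i^2\le C(1+\tau^2r^2),\qquad
\max_{|I|=k}\Big\|\sum_{i\in I}W_iW_i^\T\Big\|_{\rm op}\le Ckl .
\end{gather*}
The last bound also uses a union bound over the at most $e^{kl}$ subsets $I$. Recall that $\tau r=\sigma$.

For large $C_0$, the first line shows that $\lambda^*\in\Lambda_\kappa$. The bound on $\En\omega_iW_i$ gives $\|\ora-\theta^*\|\lesssim r$. Taking $\lambda=\lambda^*$ in \eqref{ident} and \eqref{basic}, we obtain $\En\nu_i(\hat\lambda)\lesssim r$.

For a unit vector $u$, let $I$ index the $k$ largest values of $|u^\T W_i|$. Outside $I$ these values are at most $\sqrt{Cl}$. The Cauchy--Schwarz inequality on $I$ gives
\[
\En|u^\T W_i|\nu_i(\hat\lambda)\le\sqrt{Cl}\,\En\nu_i(\hat\lambda)+\sqrt{Ckl/n}\,(\En\varepsilon_i^2)^{1/2}\lesssim r\sqrt l .
\]
The result now follows from \eqref{ident} with $\lambda=\hat\lambda$. \qed

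\subsection{Proof of Theorem~\ref{thm:free}}

Suppose $e<a\le y$, and move $(e,u)$ to $(a,u+a(a-e))$. Then $u-ey$ changes by $(a-e)(a-y)\le0$, and $e^2/2-u$ changes by $-(a-e)^2/2$. So $\ell$ does not increase. The forecasts \eqref{forecast} therefore satisfy
\[
S(\bar q(x),\bar e(x);y)\le L(\theta,A;x,y)\qquad\text{for all }y\ge a.
\]
Conversely, if $x^\T\theta\ge0$ and $A=(\theta\beta^\T+\beta\theta^\T)/2$, then $L(\theta,A;x,y)=S(x^\T\beta,x^\T\theta;y)$. These two facts prove (i).

For (ii), the lifted competitors lie in the ball $\|\theta\|_2^2+\|A\|_F^2\le R^2$, where $R^2=K^2+K^4$. On this ball the subgradients of $L$ have norm at most some $H=H(K,\alpha)$. Run projected online subgradient descent from zero with step size $R/(H\sqrt n)$. Its cumulative loss exceeds that of any point of the ball by at most $RH\sqrt n$ \citep{Z}. Apply \eqref{forecast} to its iterates. \qed

\subsection{Proof of Proposition~\ref{prop:np}}

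We reduce from maximum bisection. That problem is NP-hard, since maximum cut \citep{GJS} reduces to it by adding isolated vertices. Take a graph with an even number $p$ of vertices and Laplacian $H_0$. Add $p^2$ copies of the complete graph. The resulting multigraph has Laplacian $H=H_0+p^2(pI_p-\mathbf 1\mathbf 1^\T)$.

We create observations $(x_i,c+\sigma_i)$ with signs $\sigma_i=\pm1$. Each edge $\{j,l\}$ of the multigraph contributes ${\rm e}_j$ and ${\rm e}_l$ with sign $+1$, and two copies of $({\rm e}_j+{\rm e}_l)/2$ with sign $-1$. Each vertex $j$ contributes $m\ge1$ copies of ${\rm e}_j$ with each sign. Let $n$ be the number of observations, and put $c=4n^3$. Then $x_i^\T\mathbf 1=1$, so the design contains an intercept after a linear change of coordinates. Moreover,
\[
\sum_i\sigma_ix_i=0,\qquad\sum_i\sigma_ix_ix_i^\T=H/2,\qquad B:=\sum_ix_ix_i^\T=2mI_p+B_0,
\]
where $B_0$ does not depend on $m$.

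Write $\beta=c\mathbf 1+b$, $\theta=c\mathbf 1+t$ and $z_i(b)=\sigma_i-|x_i^\T b-\sigma_i|$. For $\alpha=1/2$ we have $Z(q,y)=y-|q-y|$. Up to a known constant, the objective is
\begin{equation}\label{np}
2c\,\Pi(b)+\sum_i\big\{\tfrac12(x_i^\T t)^2-(x_i^\T t)z_i(b)\big\},\qquad \Pi(b)=\sum_i(\sigma_ix_i^\T b-1)_+ .
\end{equation}
Note that $S+y^2/2=(e-y)^2/2+e|q-y|$. Hence a feasible point that is no worse than $b=t=0$ has $|x_i^\T t|\le1+2\sqrt{cn}$ for all $i$. Projecting $b$ onto $[-1,1]^p$ removes the first term of \eqref{np} and changes each $z_i$ by at most $\Pi(b)$. Since $n(1+2\sqrt{cn})\le2c$, we may restrict $b$ to this cube.

On the cube, $\sum_ix_iz_i(b)=-B\mathbf 1+Hb/2$. The unconstrained minimizer in $t$ is feasible, because it has $|x_i^\T t|\le3\sqrt n<c$. Since $H\mathbf 1=0$, it gives the value $-n/2-b^\T HB^{-1}Hb/8$. Now $\|2mB^{-1}-I_p\|_{\rm op}\le\|B_0\|_{\rm op}/(2m)$. So for some $m$ polynomial in $p$, rounding recovers from the optimal value the integer $\max\{b^\T H^2b:b\in\{\pm1\}^p\}$. For such $b$,
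\[
b^\T H^2b=p^5\{p^2-(\mathbf 1^\T b)^2\}+8p^3\,{\rm cut}(b)+\|H_0b\|_2^2,
\]
where ${\rm cut}(b)\le p^2/4$ counts the cut edges of the original graph and $\|H_0b\|_2^2\le p^3$. The maximum is attained at a bisection, and its value determines the largest bisection cut. \qed

\section{Proofs of Technical Lemmas}

\subsection{Proof of Lemma~\ref{lem:stab}}

Let $K\subset\cV$ be the closed $\delta$-neighborhood of $M(P)$, with $\delta$ small, and let $v\in M(P)$. By lower semicontinuity, the infimum of $R_P$ over the boundary of $K$ exceeds $R_P(v)$. Since $L$ is continuous, $\EE_{P_j}L\to\EE_PL$ uniformly on $K$. The same strict inequality therefore holds for $R_{P_j}$ when $j$ is large. By convexity, $R_{P_j}>R_{P_j}(v)$ outside $K$. So $M(P_j)$ is a nonempty compact subset of $K$. Let $\delta\to0$. \qed

\subsection{Proof of Lemma~\ref{lem:closure}}

Let $(\beta,\theta)\in\Theta$ be coefficients of $P$. The laws $P_j=P^{1/j,\beta,1/j}$ lie in $\cP$ for large $j$. They converge weakly to $P$, and $\theta_{P_j}\to\theta$. Choose $v_j\in M(P_j)$, so that $\psi(v_j)=\theta_{P_j}$. The claim follows from Lemma~\ref{lem:stab} and the continuity of $\psi$. \qed

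\subsection{Proof of Lemma~\ref{lem:score}}

Convexity gives $\tilde L\ge0$. By dominated convergence, $\EE_PL$ is differentiable at $v$ with gradient $\EE_PV_v$. So $\tilde J\ge0$ is the first-order condition for $v\in M(P)$. The identity is immediate. If $v'\in M(P)$, it shows that $\tilde L(v')=0$ almost surely. Then $v'$ minimizes $\tilde L$, and the gradient $V_{v'}-V_v$ vanishes. \qed

\subsection{Proof of Lemma~\ref{lem:orth}}

Write $\beta=\beta_P$, $\theta=\theta_P$, $V=V_v$ and $Z=Z(X^\T\beta,Y)$. Expectations are under $P$ unless marked otherwise. Let $\cH$ be the linear space of bounded functions $h(X,Y)$ such that
\[
\EE(h|X)=0\quad\text{and}\quad\EE(hZ|X)=X^\T\delta(h)\ \text{ for some }\delta(h)\in\RR^p.
\]
Let $\cH_0$ be the subspace on which also $\EE\{h\,\ind(Y\le X^\T\beta)|X\}=0$. The main point is the implication
\begin{equation}\label{impl}
h\in\cH,\quad\EE(hV)=0\quad\Longrightarrow\quad\delta(h)=0.
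\end{equation}
A perturbation by $h\in\cH$ can move the quantile. To prevent this we add an atom at the quantile, in a way that preserves the minimizer.

\medskip\noindent{\sc Step 1. A subgradient at the atom.}
The conditional density of $P$ is bounded below near the quantile. So for small $s>0$ the function $h_s={\rm d}Q_{\beta,s}/{\rm d}P-1$ is bounded. It belongs to $\cH_0$, because $Q_{\beta,s}$ has quantile $x^\T\beta$ and linear ES. Hence $\gamma_s=\EE_{Q_{\beta,s}}V$ satisfies
\[
\gamma_s-\EE V\in\{\EE(hV):h\in\cH_0\}.
\]
The set on the right is a linear subspace of $\RR^D$, so it is closed. The $\gamma_s$ are bounded. Let $\gamma$ be a limit point as $s\to0$. Then there is $h_0\in\cH_0$ with $\EE(h_0V)=\EE V-\gamma$. Passing to the limit in the subgradient inequality for $\gamma_s$ gives
\begin{equation}\label{sub}
\EE_{Q_{\beta,0}}\{L(v';X,Y)-L(v;X,Y)\}\ge\gamma^\T(v'-v)\qquad\text{for all }v'\in\cV.
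\end{equation}

\medskip\noindent{\sc Step 2. Proof of \eqref{impl}.}
Let $h\in\cH$ with $\EE(hV)=0$. For small $\pi>0$ define the law
\[
P'=f\cdot P+\pi Q_{\beta,0},\qquad f=1-\pi+\pi h_0+\pi^2h\ge\tfrac12 .
\]
Its covariate law is $\mu$. Uniformly in $X$,
\[
P'(Y<X^\T\beta|X)=\alpha-\pi\alpha+O(\pi^2),\qquad P'(Y\le X^\T\beta|X)=\alpha+\pi(1-\alpha)+O(\pi^2).
\]
So $X^\T\beta$ remains a conditional quantile. Computing $\EE_{P'}(Z|X)$ shows that $P'\in\bar\cP$, with ES coefficient
\[
\theta'=\theta+\pi\{\beta-\theta+\delta(h_0)\}+\pi^2\delta(h).
\]
By construction, $\EE(fV)+\pi\gamma=\EE V$. Lemma~\ref{lem:score} and \eqref{sub} then give
\[
R_{P'}(v')-R_{P'}(v)\ge\EE\{f\tilde L(v')\}+\tilde J(v')\ge\tfrac12\{R_P(v')-R_P(v)\}.
\]
Thus $v\in M(P')\subseteq M(P)$, and $M(P')$ is compact. By Lemma~\ref{lem:closure}, $\theta'\in\psi(M(P))=\{\theta\}$. This holds for all small $\pi$, so the coefficient $\delta(h)$ of $\pi^2$ is zero.

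\medskip\noindent{\sc Step 3. The form of the score.}
By \eqref{impl}, there is a matrix $C$ with $\delta(h)=\EE(h\,CV)$ for all $h\in\cH$. Put $\omega=Z-X^\T\theta$ and $s^2(X)=\EE(\omega^2|X)$. The lower bound on the density near the quantile keeps $s^2(X)$ away from zero. Regress $CV$ on $1$ and $\omega$ conditionally on $X$:
\[
CV=g_0(X)+w(X)\omega+\phi,\qquad\EE(\phi|X)=\EE(\phi\,\omega|X)=0.
\]
All the terms are bounded. Each coordinate $\phi_j$ lies in $\cH$ with $\delta(\phi_j)=0$. Hence $\EE\phi_j^2=\EE\{\phi_j(CV)_j\}=0$. This gives the stated form of $CV$.

Finally, for $d\in\RR^p$ the function $h=\omega X^\T d/s^2(X)$ lies in $\cH$ with $\delta(h)=d$. Therefore $d=\EE(h\,CV)=\EE\{w(X)X^\T\}d$ for every $d$. \qed

\subsection{Proof of Lemma~\ref{lem:prod}}

A nonzero polynomial in $x_2,\dots,x_p$ is nonzero $\mu$-almost everywhere. So the measurable functions modulo null sets form a vector space over the field of rational functions. Express $w_1,\dots,w_p$ in a basis of their span over this field, and clear denominators. This preserves all linear relations among the $x_lw_j$. We may therefore assume that the $w_j$ are vectors of polynomials that are linearly independent over $\RR$.

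Order the terms of such a vector first by position and then lexicographically by monomial. After Gaussian elimination over $\RR$, the $w_j$ have distinct monic leading terms $m_1,\dots,m_p$. The leading term of $x_lw_j$ is $x_lm_j$, where $x_1=1$. Each set $\{x_lm_j:1\le l\le p\}$ has $p$ elements.

Two such sets share at most one element. Indeed, $x_lm_j=x_{l'}m_{j'}$ with $j\ne j'$ requires that $m_j$ and $m_{j'}$ have the same position and that $m_j/m_{j'}=x_{l'}/x_l\ne1$. This ratio determines $(l,l')$. The union of the sets thus has at least $p^2-\binom p2=p(p+1)/2$ elements. Vectors with distinct leading terms are linearly independent. \qed

\end{document}
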